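\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[ruled]{algorithm2e}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\est}{d^{est}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}

\title{Optimal Algorithms for Spanning Trees and Tours\\ with Noisy Distance Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
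\maketitle

\begin{abstract}
Bateni et al.\ asked how well a minimum spanning tree (MST) of a metric can be approximated from a \emph{weak distance oracle}, which lets an adversary replace each distance independently with probability $\delta$. Anand et al.\ recently matched the known $\Omega(\log n)$ lower bound for $\delta<1/4$ with an inefficient algorithm. They ruled out any $o(n)$-approximation for $\delta\ge 1/2$, and left the existence of efficient algorithms open. In this work, we give a deterministic $O(\log n)$-approximation that runs in time $n^{O(\log n)}$ for every constant $\delta<1/2$. Both the ratio and the range of $\delta$ are optimal. The only earlier algorithm with this running time has ratio $O(\log^4 n)$, and it requires $\delta\le 0.1$ and an adversary that never increases a distance. We also give an $O(\sqrt n)$-approximation in polynomial time. For $\delta\geq 1/3$, we show that the exponent $1/2$ cannot be improved if recovering a planted coloring is hard. All the results hold for the traveling salesperson problem as well. Our algorithms build on the surrogate distance that Pradhan et al.\ used to run $k$-means++ with noisy distances. We show how to obtain such a surrogate without a single exact distance query.
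\end{abstract}

\section{INTRODUCTION}

A minimum spanning tree is easy to compute when all distances are known, and it is a basic tool in hierarchical clustering and network design. It is also fragile. The greedy algorithms prefer the pairs that look closest, so they seek out exactly those pairs whose distances have been underestimated. When distances come from a cheap and unreliable source, two questions arise: \emph{how good a tree do the data determine}, and \emph{how long does it take to find it}?

\citet{BDJW} proposed a model for such questions. An algorithm has access to an expensive strong-oracle, which returns exact distances, and to a cheap weak-oracle. For $k$-clustering, they showed that $\widetilde\Theta(k^2)$ exact distances are necessary and sufficient for a constant approximation, and \citet{PBJ} improved their guarantees by adapting $k$-means++ and ball carving. For MST, \citet{BDJW} conjectured that the weak-oracle alone gives an $O(\log n)$-approximation. In this work, we use only the weak-oracle. Let $(X,d)$ be an unknown metric space on $n$ points.

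\begin{defn}[Weak-oracle model]
A set $F$ contains each unordered pair of distinct points independently with probability $\delta$. An adversary who knows $d$ and $F$ then fixes a symmetric function $W$ on $X\times X$ that agrees with $d$ outside $F$. The algorithm is given $W$ and the constant $\delta$.
\end{defn}

\begin{defn}[Decrease-only model]
This is the weak-oracle model with the restriction that $W\le d$.
\end{defn}

We call the first model the \emph{general} model. We may assume that $W\ge0$, by replacing negative answers with zero. The function $W$ need not be a metric. An adversary can leave part of $F$ unused, so an algorithm for one value of $\delta$ works for all smaller values. In particular, we may take $\delta$ to be rational. Arithmetic on distances takes unit time, and hidden constants may depend on $\delta$.

\subsection{Spanning Tree and Tour Problems}

In the MST problem, the goal is to output a spanning tree of $X$ of small weight under the true metric $d$. We write $\OPT$ for the minimum weight. An $\alpha$-approximation outputs a tree of expected weight at most $\alpha\cdot\OPT$, for every metric and every adversary. In the traveling salesperson problem (TSP), the output is a tour, that is, a cyclic order of $X$. The shortest tour has length between $\OPT$ and $2\,\OPT$. Deleting an edge turns a tour into a tree, and a preorder traversal turns a tree into a tour of at most twice the weight. Neither step looks at distances, so the two problems are equivalent up to a factor of two. Our algorithms output tours.

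\citet{BDJW} proved an $\Omega(\log n)$ lower bound on the ratio, regardless of running time. \citet{AGJLV} observe that this bound holds for every constant $\delta>0$, even in the decrease-only model. In the general model, they prove the conjecture for $\delta<1/4$ with an algorithm that searches over spanning trees, and they prove an $\Omega(n)$ lower bound for $\delta\ge1/2$. They pose the design of efficient algorithms for the general model as an open problem. For $1/4\le\delta<1/2$, their results give no upper bound even with unlimited time.

\subsection{Main Results}

\paragraph{Algorithms:} Our first result resolves both questions. The algorithm is described in Section~\ref{sec:quasi}.

\begin{thm}(Upper bound in quasi-polynomial time)\label{thm:quasi}
Let $\delta<1/2$ in the general model, or $\delta<1$ in the decrease-only model. There is a deterministic algorithm that runs in time $n^{O(\log n)}$ and, with probability at least $1-1/n^2$ over $F$, outputs a tour of length $O(\log n)\cdot\OPT$ against every adversary.
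\end{thm}

Our second result, described in Section~\ref{sec:poly}, concerns polynomial time.

\begin{thm}(Upper bound in polynomial time)\label{thm:poly}
For the same values of $\delta$, there is a randomized polynomial-time algorithm that outputs a tour of length $O(\sqrt n)\cdot\OPT$ with probability at least $1-2/n^2$.
\end{thm}

\begin{remark}
Every tour has length at most $n\cdot\OPT$, so both bounds also hold in expectation.
\end{remark}

\paragraph{Hardness:} We give evidence that the gap between these two ratios is inherent. The two conjectures used below are stated in Appendix~\ref{sec:lower}, where we prove the theorem. The first is supported by a lower bound against low-degree polynomials \citep{KVWX}, and the second is standard.

\begin{thm}(Lower bound in polynomial time)\label{thm:lower}
Let $\delta\ge1/3$ in the general model, or $\delta\ge1/2$ in the decrease-only model, and let $0<\eps<1/3$.
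\begin{enumerate}
\item[(a)] Under the planted coloring conjecture, MST has no polynomial-time $n^{1/2-\eps}$-approximation.
\item[(b)] Under the planted clique conjecture, MST has no polynomial-time $n^{1/3-\eps}$-approximation.
\end{enumerate}
\end{thm}

\paragraph{Our contributions and comparisons with known works} Table~\ref{tab} compares our results with those of \citet{AGJLV}.
\begin{itemize}
\item In the general model, we obtain the optimal ratio in quasi-polynomial time, and we raise the tolerated error rate from $1/4$ to the optimal $1/2$.
\item Our $O(\log n)$ bound holds with high probability. Their high-probability bound is $O(\log^2 n)$.
\item In the decrease-only model, we improve the quasi-polynomial-time ratio from $O(\log^4 n)$ to $O(\log n)$, and the range from $\delta\le0.1$ to all $\delta<1$.
\item To our knowledge, Theorem~\ref{thm:poly} is the first polynomial-time $o(n)$-approximation in either model. They prove $n^{1/3-\eps}$ hardness from an assumption about distinguishing colorable graphs from random graphs. We obtain that exponent from planted clique, and the tight exponent $1/2$ from an assumption about recovering colorings.
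\end{itemize}

\begin{table}[t]
\centering\small
\caption{Approximation ratios for MST with no strong-oracle queries. The last two rows are conditional lower bounds, and they use different assumptions.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}
\hline
\textbf{Model}&\textbf{Results}&\textbf{Error rate}&\textbf{Ratio}&\textbf{Time}\\\hline
General&\citet{AGJLV}&$\delta<1/4$&$O(\log n)$&inefficient\\
&Theorem~\ref{thm:quasi}&$\delta<1/2$&$O(\log n)$&$n^{O(\log n)}$\\
&Theorem~\ref{thm:poly}&$\delta<1/2$&$O(\sqrt n)$&$n^{O(1)}$\\\hline
Decrease-only&\citet{AGJLV}&$\delta<1$&$O(\log n)$&inefficient\\
&\citet{AGJLV}&$\delta\le0.1$&$O(\log^4 n)$&$n^{O(\log n)}$\\
&Theorem~\ref{thm:quasi}&$\delta<1$&$O(\log n)$&$n^{O(\log n)}$\\
&Theorem~\ref{thm:poly}&$\delta<1$&$O(\sqrt n)$&$n^{O(1)}$\\\hline
Hardness&\citet{AGJLV}&constant&$n^{1/3-\eps}$&$n^{O(1)}$\\
&Theorem~\ref{thm:lower}(a)&constant&$n^{1/2-\eps}$&$n^{O(1)}$\\\hline
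\end{tabular}
\end{table}

\subsection{Technical Overview}

We start from the surrogate distance of \citet{PBJ}. Suppose that $\Theta(\log n)$ points are known to lie within distance $r_c$ of a center $c$. As \citet{BDJW} observed, the median of the weak-oracle answers between $x$ and these points estimates $d(x,c)$ up to $r_c$. Pradhan et al.\ add $r_c$ to the median and minimize over all centers. The result is an upper bound on the distance from $x$ to the centers, and it becomes accurate once enough centers have been chosen near $x$. They use it both to assign points and to decide where to look for further centers.

Why should this help with spanning trees? Let $r_m(x)$ be the radius of the smallest ball around $x$ that holds $m$ points. Walking along an optimal tour shows that $\sum_x r_m(x)\le 2m\cdot\OPT$. Suppose we had a small ball of $m=\Theta(\log n)$ points near every $x$. We could keep a well-separated family of these balls, build a tour through them, and attach each point to the ball that minimizes the surrogate. The cost would be $O(\log n)\cdot\OPT$.

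Two steps of this plan rely on the strong-oracle. The first is measuring the radius of a set. We replace it by a test on the subsets of the set, which takes polynomial time because the set has logarithmic size. The second is more serious. The median is reliable for a set chosen independently of the corruptions at $x$, but our sets are chosen by looking at $W$. A large, tight cluster contains $m$ points whose pairs with a faraway point $x$ are all corrupted. These points pass any radius test, and yet they can report that $x$ is at distance zero.

A \emph{full} ball of the true metric cannot be biased in this way, since there are only $n^2$ such balls. We cannot compute full balls. However, from a set of radius $\rho$ around $c$, we can compute a set that lies between $B(c,t-\rho)$ and $B(c,t+\rho)$, up to a few points. We show that any such set misleads only
\[
O\left(\log\frac{|B(c,t+\rho)|}{|B(c,t-\rho)|}\right)
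\]
points. This bound has no additive term: when the two balls have nearly equal sizes, no point is misled. Searching for one such $t$ would inflate the radius by a factor of $\log n$. Instead, we let every $t$ vote on whether $x$ is far from $c$, and we integrate the votes. The logarithms telescope, and the estimation error \emph{summed over all points} is $O(\rho\log n)$. The radii of a well-separated family sum to $O(\OPT)$, so the errors cost $O(\log n)\cdot\OPT$ altogether.

The only slow step is listing all sets of $m$ points. To reach polynomial time, we build a short list in rounds. In each round, a semidefinite program finds sets near a constant fraction of the remaining points. The surrogate identifies points that are now well served, and the next round works on the others. The program detects groups only if they are larger than the spectral norm of the noise, which explains the factor $\sqrt n$. This norm decays geometrically as points are removed, so the rounds cost no extra logarithmic factor.

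\subsection{Related Works}

When $W$ is promised to be a metric, the best ratio for MST is $\Theta(\sqrt{\log n})$ \citep{BDJW}. When the adversary can only increase distances, a constant ratio is possible in polynomial time \citep{AGJLV}. \citet{FJV} study $k$-center and sum-of-radii clustering with both oracles, and \citet{REGS} study clustering with noisy comparisons.

Exhaustive search for a small dense set, followed by voting, appears in clustering with noisy queries \citep{MS} and in denoising distances between randomly sampled points \citep{HJM}. Our telescoping of volumes is in the spirit of region growing \citep{LR,FRT}. Selecting balls in order of radius is due to \citet{MP03}, and repeatedly setting aside the best-served points is due to \citet{MP04}. Semidefinite programs are a standard tool for semi-random planted problems \citep{FK,MMT}. Our proof of Theorem~\ref{thm:lower}(b) uses the padding idea of \citet{KVWX}.

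\section{ALGORITHM FOR MST AND TSP IN WEAK-ORACLE MODEL}\label{sec:quasi}

In this section, we describe the algorithm for Theorem~\ref{thm:quasi}. The proofs are in Appendix~\ref{app:quasi}. To treat the two models together, let $\theta=1/2$ in the general model and $\theta=(1+\delta)/2$ in the decrease-only model. Set
\[
\eta=\frac{\theta-\delta}{4}\le\frac18,\qquad a=\left\lceil\frac{12\ln n}{\eta^2}\right\rceil,\qquad m=\left\lceil\frac{2a}{\eta}\right\rceil,\qquad \kappa=\frac{32}{\eta^4}.
\]
We assume that $n$ is large in terms of $\delta$, and in particular that $m\le n^{1/4}$. For smaller $n$, any tour is a constant approximation. A \emph{ball} is a set $B(c,t)=\{z\in X:d(c,z)\le t\}$ with $c\in X$ and $t\ge0$. There are at most $n^2$ distinct balls, and $X$ is one of them.

\begin{defn}\label{def:med}
For $x\in X$ and nonempty $V\subseteq X$, let $\med(x,V)$ be the $\lceil\theta|V|\rceil$-th smallest of the values $W(x,z)$, $z\in V$. Let $\med(x,\emptyset)=0$. The point $x$ is \emph{bad} for $V$ if $\{x,z\}\in F$ for more than $(\delta+\eta)|V|$ points $z\in V$. Otherwise it is \emph{good} for $V$.
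\end{defn}

The first lemma is a version of the median estimate of \citet{BDJW} and \citet{PBJ} that tolerates a few misplaced points. The symbol $\triangle$ denotes symmetric difference.

\begin{lem}\label{lem:med}
Let $x$ be good for a nonempty set $V$.
\begin{enumerate}
\item[(a)] If $|U\triangle V|+|V\setminus B(c,t)|\le\eta|V|$, then $|\med(x,U)-d(x,c)|\le t$.
\item[(b)] If $\med(x,V)\le\tau$, then $|V\cap B(x,\tau)|\ge3\eta|V|$.
\end{enumerate}
\end{lem}

The next lemma is the only property of $F$ used in this section. It holds for all sets at once, so we may apply it to sets that depend on $W$.

\begin{lem}\label{lem:bad}
With probability at least $1-1/n^2$, the following event $\E$ holds. For every $V\subseteq X$ with $|V|\ge a$:
\begin{enumerate}
\item[(a)] at most $a$ points are bad for $V$;
\item[(b)] for every ball $B\supseteq V$, at most $\kappa\ln(|B|/|V|)$ points are bad for $V$.
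\end{enumerate}
\end{lem}

\paragraph{Certifying a radius} We now attach a radius to every set of $m$ points, using only $W$.

\begin{defn}\label{def:anchor}
An \emph{anchor} is a set $S\subseteq X$ of size $m$. Let $\tau_S$ be the least $\tau\ge0$ with the following property: for every $A\subseteq S$ with $|A|\ge a$, at most $a$ points $x\in S$ have $\med(x,A)>\tau$. The \emph{radius} of $S$ is $\rho_S=2\tau_S$.
\end{defn}

Since $2^m=n^{O(1)}$, the radius of an anchor can be computed in polynomial time.

\begin{lem}\label{lem:radius}
Assume $\E$. Every anchor $S$ has $\rho_S\le2\,\diam(S)$ and contains a point $c_S$ with $|S\setminus B(c_S,\rho_S)|\le\eta m$.
\end{lem}

We fix one such \emph{center} $c_S$ for every anchor. Centers appear only in the analysis.

\paragraph{Estimating the distance to an anchor} Let $\lambda$ denote Lebesgue measure on the real line.

\begin{defn}\label{def:est}
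For an anchor $S$, let $U_t=\{z\in X:\med(z,S)\le t\}$, and define
\[
\est(x,S)=2\rho_S+\lambda\big(\{t\ge2\rho_S:\ \med(x,U_t)>2t\}\big).
\]
\end{defn}

The set $U_t$ changes at most $n$ times as $t$ grows, so $\est(x,S)$ can be computed in polynomial time.

\begin{lem}\label{lem:est}
Assume $\E$. For every anchor $S$, there are numbers $\err_S(x)\ge0$ with $\sum_{x\in X}\err_S(x)\le2\kappa\rho_S\ln n$ such that, for all $x\in X$,
\[
\frac{d(x,c_S)}{4}-\err_S(x)\ \le\ \est(x,S)\ \le\ 2\big(d(x,c_S)+\rho_S\big)+\err_S(x).
\]
\end{lem}

\paragraph{Building the tour} Algorithm~\ref{alg:tour} turns any list $\LL$ of anchors into a tour, in time polynomial in $n$ and $|\LL|$. If $S$ precedes $S'$ in its sorted order, we let $\Delta(S,S')=\Delta(S',S)$ be the $\lceil m/2\rceil$-th smallest of the values $\med(z,S)$, $z\in S'$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\tt Carve and Assign}\label{alg:tour}
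\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{A nonempty list $\LL$ of anchors.}
\Output{A tour of $X$ and values $\est(x,\LL)$ for $x\in X$.}
Sort $\LL$ by nondecreasing radius, and set $\KK\gets\emptyset$.\;
\For{$S'\in\LL$ in sorted order}{
 Add $S'$ to $\KK$ if $\Delta(S,S')>6\rho_{S'}$ for all $S\in\KK$.\;
}
\For{$x\in X$}{
 Set $\est(x,\LL)=\min_{S\in\KK}\est(x,S)$, and assign $x$ to a minimizer $S(x)$.\;
}
Compute a minimum spanning tree of $\KK$ under $\Delta$, and list $\KK$ in preorder.\;
Replace each anchor in this order by the points assigned to it.\;
\Return{the resulting cyclic order and the values $\est(x,\LL)$}
\end{algorithm}

We measure how well the list serves a point by
\[
\phi(x,\LL)=\min_{S\in\LL}\{d(x,c_S)+\rho_S\}.
\]

\begin{lem}\label{lem:tour}
Assume $\E$. For every nonempty list $\LL$, there are numbers $e(x)\ge0$ with $\sum_x e(x)\le4\kappa\ln n\cdot\OPT$ such that:
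\begin{enumerate}
\item[(a)] $\est(x,\LL)\le18\,\phi(x,\LL)+e(x)$ for all $x$;
\item[(b)] $\phi(x,\LL)\le d(x,c_{S(x)})+\rho_{S(x)}\le5\,\est(x,\LL)+4e(x)$ for all $x$;
\item[(c)] the tour has length at most $180\sum_x\phi(x,\LL)+(12+72\kappa\ln n)\cdot\OPT$.
\end{enumerate}
\end{lem}

We obtain Theorem~\ref{thm:quasi} by running Algorithm~\ref{alg:tour} on the list of all $\binom nm$ anchors.

\section{POLYNOMIAL-TIME ALGORITHM IN WEAK-ORACLE MODEL}\label{sec:poly}

For Theorem~\ref{thm:poly}, it suffices by Lemma~\ref{lem:tour}(c) to find a polynomial-size list with $\sum_x\phi(x,\LL)=O(\sqrt n)\cdot\OPT$. We describe the construction here and analyze it in Appendix~\ref{app:poly}.

Let $A_F$ be the adjacency matrix of $F$, let $J$ be the all-ones matrix, and let $\Xi=A_F-\delta J$. We write $\Xi_R$ for the principal submatrix indexed by $R\subseteq X$, and $\|\cdot\|$ for the spectral norm.

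\begin{lem}\label{lem:spectral}
With probability at least $1-1/n^4$, the following event $\E'$ holds: $\|\Xi_R\|\le7(n|R|)^{1/4}$ for every nonempty $R\subseteq X$.
\end{lem}

Define $s(N)=\lceil 28(nN)^{1/4}/\eta\rceil$. Given a set $R$ and a threshold $\tau\geq0$, let $M^\tau$ be the matrix indexed by $R$ with entries $M^\tau_{xy}=\mathbf 1[W(x,y)\le\tau]-\theta$. We use the semidefinite program
\begin{equation}\label{eq:sdp}
\max\ \langle M^\tau,Y\rangle\quad\text{subject to}\quad Y\succeq0,\quad 0\le Y_{xy}\le1,\quad \sum_{z\in R}Y_{xz}\le s(|R|)\qquad(x,y\in R).
\end{equation}
Its feasible region is bounded and contains a Euclidean ball of inverse-polynomial radius around $I/2+J/(4|R|)$. The ellipsoid method therefore finds, in polynomial time, a feasible $Y$ whose value is within $1$ of the optimum \citep{GLS}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\tt Sample Anchors}\label{alg:sample}
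\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{A nonempty set $R\subseteq X$.}
\Output{A list of anchors.}
Set $s=s(|R|)$ and $p=16m/(\eta s)$.\;
\For{each value $\tau$ taken by $W$ on $R\times R$}{
 Compute a feasible solution $Y$ of \eqref{eq:sdp} within $1$ of the optimum.\;
 \For{$x\in R$}{
  Form $T$ by including each $y\in R$ independently with probability $pY_{xy}$.\;
  If $|T|\le32m/\eta$, output all subsets of $T$ of size $m$.\;
 }
}
\end{algorithm}

We have $p\le1$ because $m\le n^{1/4}$. Algorithm~\ref{alg:sample} runs in polynomial time because $2^{32m/\eta}=n^{O(1)}$.

\begin{lem}\label{lem:sample}
Assume $\E'$. Let $N=|R|\geq1$ and $s=s(N)$. Suppose that $R$ contains at least $N/(4s)$ disjoint sets, each of size $s$ and diameter at most $\tau$. Then, with probability at least $1-1/n^5$, there are at least $\eta N/8$ points $x\in R$ for which Algorithm~\ref{alg:sample} outputs an anchor contained in $B(x,\tau)$.
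\end{lem}

We do not know which points these are. Algorithm~\ref{alg:poly} uses the surrogate distance to choose the points to set aside.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Polynomial-time algorithm for MST and TSP}\label{alg:poly}
Set $R\gets X$, and let $\LL$ consist of one arbitrary anchor.\;
\While{$|R|\ge s(|R|)$}{
 Run Algorithm~\ref{alg:sample} on $R$, and add its output to $\LL$.\;
 Compute the values $\est(x,\LL)$ using Algorithm~\ref{alg:tour}.\;
 Remove from $R$ its $\lceil\eta|R|/8\rceil$ points with the smallest values $\est(x,\LL)$.\;
}
\Return{the tour that Algorithm~\ref{alg:tour} computes from $\LL$}
\end{algorithm}

\appendix

\section{USEFUL LEMMAS}

\begin{fact}[Hoeffding and Chernoff bounds]\label{fact:conc}
Let $Z$ be a sum of independent random variables.
\begin{itemize}
\item If the $i$th variable lies in an interval of length $w_i$, then $\Pr[Z-\EE Z\ge t]\le\exp(-2t^2/\sum_iw_i^2)$ for $t>0$.
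\item Suppose the variables take values in $\{0,1\}$. If $\EE Z\ge\mu$, then $\Pr[Z\le\mu/2]\le e^{-\mu/8}$. If $\EE Z\le\mu$, then $\Pr[Z\ge2\mu]\le e^{-\mu/3}$.
\end{itemize}
\end{fact}

\begin{fact}[{\citealp[Lemmas 5.2 and 5.4]{V}}]\label{fact:net}
There is a set $\mathcal N$ of at most $9^N$ unit vectors in $\mathbb R^N$ such that every symmetric $N\times N$ matrix $H$ satisfies $\|H\|\le2\max_{u\in\mathcal N}|u^\top Hu|$.
\end{fact}

\begin{lem}\label{lem:metric}
We have $\diam(X)\le\OPT$, and every subset of $X$ has a tour of length at most $2\,\OPT$. If $r_m(x)$ is the least $r$ with $|B(x,r)|\ge m$, then $\sum_x r_m(x)\le2m\cdot\OPT$.
\end{lem}
\begin{proof}
Any two points are joined by a path in the MST, which gives the first claim. The second follows by shortcutting an Euler tour of the doubled MST. For the third, fix a tour of $X$ of length at most $2\,\OPT$. The radius $r_m(x)$ is at most the total length of the $m-1$ edges that follow $x$, and each edge is counted for $m-1$ points.
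\end{proof}

\section{ANALYSIS OF THE ALGORITHM FOR MST AND TSP}\label{app:quasi}

\subsection{Medians and Bad Points}

\begin{proof}[Proof of Lemma~\ref{lem:med}]
Let $v=|V|$. Since $x$ is good and $\delta+\eta=\theta-3\eta$, at most $(\theta-3\eta)v$ points $z\in V$ have $W(x,z)<d(x,z)$. Also, at most $(1-\theta-3\eta)v$ points $z\in V$ have $W(x,z)>d(x,z)$. In the general model this holds because $1-\theta=\theta$. In the decrease-only model there are no such points, and $1-\theta=4\eta$.

(a) We have $|U|\ge(1-\eta)v$. All but at most $\eta v$ points $z\in U$ lie in $V\cap B(c,t)$, and these satisfy $|d(x,z)-d(x,c)|\le t$. So the number of $z\in U$ with $W(x,z)<d(x,c)-t$ is at most
\[
(\theta-2\eta)v<\theta(1-\eta)v\le\theta|U|.
\]
Likewise, the number with $W(x,z)>d(x,c)+t$ is at most $(1-\theta-2\eta)v<(1-\theta)|U|$. Hence the value of rank $\lceil\theta|U|\rceil$ lies within $t$ of $d(x,c)$.

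(b) At least $\theta v$ points $z\in V$ have $W(x,z)\le\tau$. For all but at most $(\theta-3\eta)v$ of them, $d(x,z)\le W(x,z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
We first show that, with probability at least $1-1/n^2$, for every ball $B$ and every $V\subseteq B$ of size $v\ge a$, the number $\beta$ of points that are bad for $V$ satisfies
\begin{equation}\label{eq:entropy}
\beta\le\frac{2}{\eta^2v}\ln\binom{|B|}{v}.
\end{equation}
Fix $B$ and $v$, and let $j\ge1$ be the smallest integer strictly larger than the right side. If $j>n$, there is nothing to prove. Otherwise, fix $V\subseteq B$ of size $v$ and $T\subseteq X$ of size $j$. Let $Z$ count the ordered pairs $(x,z)\in T\times V$ with $\{x,z\}\in F$. Then $Z=\sum_fw_f\mathbf 1[f\in F]$, where $f$ ranges over unordered pairs, $w_f\in\{0,1,2\}$ and $\sum_fw_f\le jv$. Thus $\EE Z\le\delta jv$ and $\sum_fw_f^2\le2jv$.

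If every point of $T$ is bad for $V$, then $Z-\EE Z\ge\eta jv$. By Fact~\ref{fact:conc}, this has probability at most $e^{-\eta^2jv}$. There are at most $n^j$ choices of $T$, and by the definition of $j$ there are at most $e^{\eta^2jv/2}$ choices of $V$. So \eqref{eq:entropy} fails for the given $B$ and $v$ with probability at most
\[
\big(ne^{-\eta^2v/2}\big)^j\le n^{-5j}\le n^{-5}.
\]
A union bound over at most $n^2$ balls and $n$ sizes proves the claim.

For (a), take $B=X$ and use $\binom nv\le n^v$. This gives $\beta\le2\eta^{-2}\ln n\le a$.

For (b), write $|B|=(1+y)v$ and $\ell=\ln(1+y)$. If $y=0$, then \eqref{eq:entropy} gives $\beta=0$. If $y>0$, the entropy bound on binomial coefficients gives
\[
\frac1v\ln\binom{|B|}{v}\le\ell+y\ln(1+1/y)\le\ell+\sqrt{\min\{1,y\}}\le\ell+\sqrt{2\ell}.
\]
Here we used $\ln(1+w)\le\min\{w,\sqrt w\}$ and $\min\{1,y\}\le2\ln(1+y)$. Hence $\beta\le4\eta^{-2}\ell$ or $\beta\le4\eta^{-2}\sqrt{2\ell}$. In the first case, $\beta\le\kappa\ell$. In the second case, $\beta\le\beta^2\le32\eta^{-4}\ell=\kappa\ell$, because $\beta$ is a nonnegative integer.
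\end{proof}

\subsection{Anchors and Distance Estimates}

For the rest of this appendix we assume $\E$. All the remaining arguments are deterministic.

\begin{proof}[Proof of Lemma~\ref{lem:radius}]
Let $A\subseteq S$ with $|A|\ge a$. All but at most $a$ points $x\in S$ are good for $A$. For such a point, Lemma~\ref{lem:med}(a) with $U=V=A$, $c=x$ and $t=\diam(S)$ gives $\med(x,A)\le\diam(S)$. Therefore $\tau_S\le\diam(S)$.

We now find the center. At most $a$ points are bad for $S$, and at most $a$ points $x\in S$ have $\med(x,S)>\tau_S$. Since $m>2a$, some $c\in S$ is of neither kind. By Lemma~\ref{lem:med}(b), the set $A=S\cap B(c,\tau_S)$ has size at least $3\eta m\ge a$. By the same count, all but at most $2a$ points $x\in S$ are good for $A$ and have $\med(x,A)\le\tau_S$. By Lemma~\ref{lem:med}(b), each such $x$ is within $\tau_S$ of a point of $A$, and so within $2\tau_S=\rho_S$ of $c$. Since $2a\le\eta m$, we can take $c_S=c$.
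\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Write $c=c_S$ and $\rho=\rho_S$. Let $Q$ be the set of points that are bad for $S$, so that $|Q|\le a$. Lemma~\ref{lem:radius} and Lemma~\ref{lem:med}(a) with $U=V=S$ give
\begin{equation}\label{eq:first}
|\med(z,S)-d(z,c)|\le\rho\qquad\text{for all }z\notin Q.
\end{equation}
For $t\ge2\rho$, define
\[
V_t=\big(U_t\cap B(c,t+\rho)\big)\cup B(c,t-\rho).
\]
Then $B(c,t-\rho)\subseteq V_t\subseteq B(c,t+\rho)$, and \eqref{eq:first} shows that $U_t\triangle V_t\subseteq Q$. Moreover, $|V_t|\ge|B(c,\rho)|\ge(1-\eta)m\ge a/\eta$. So Lemma~\ref{lem:med}(a) applies to $U_t$, $V_t$ and the ball $B(c,t+\rho)$. Whenever $x$ is good for $V_t$, it gives
\begin{equation}\label{eq:second}
|\med(x,U_t)-d(x,c)|\le t+\rho\le3t/2.
\end{equation}

Define $\err_S(x)=\lambda(\{t\ge2\rho: x\text{ is bad for }V_t\})$. The set being measured is a finite union of intervals, since $V_t$ changes finitely many times. Consider any $t\ge2\rho$ such that $x$ is good for $V_t$.
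\begin{itemize}
\item If $\med(x,U_t)>2t$, then \eqref{eq:second} gives $t<2d(x,c)$. Hence $\est(x,S)\le2\rho+2d(x,c)+\err_S(x)$.
\item If $t<d(x,c)/4$, then \eqref{eq:second} gives $\med(x,U_t)>2t$. Hence
\[
\est(x,S)\ge2\rho+\max\{0,d(x,c)/4-2\rho\}-\err_S(x)\ge d(x,c)/4-\err_S(x).
\]
\end{itemize}

It remains to bound the total error. Let $\psi(t)=\ln(n/|B(c,t)|)$. This function takes values in $[0,\ln n]$ and vanishes for large $t$. By Lemma~\ref{lem:bad}(b) with the ball $B(c,t+\rho)$, the number of points that are bad for $V_t$ is at most
\[
\kappa\ln\frac{|B(c,t+\rho)|}{|B(c,t-\rho)|}=\kappa\big(\psi(t-\rho)-\psi(t+\rho)\big).
\]
Integrating over $t$, we obtain
\[
\sum_x\err_S(x)\le\kappa\int_{2\rho}^\infty\big(\psi(t-\rho)-\psi(t+\rho)\big)\,dt=\kappa\int_\rho^{3\rho}\psi(t)\,dt\le2\kappa\rho\ln n.\qedhere
\]
\end{proof}

\subsection{Cost of the Tour}

\begin{proof}[Proof of Lemma~\ref{lem:tour}]
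Let $S$ precede $S'$ in the sorted list. All but at most $a+\eta m<m/2$ points $z\in S'$ are good for $S$ and lie in $B(c_{S'},\rho_{S'})$. By \eqref{eq:first}, each such point has $|\med(z,S)-d(c_S,c_{S'})|\le\rho_S+\rho_{S'}$. Therefore
\begin{equation}\label{eq:delta}
|\Delta(S,S')-d(c_S,c_{S'})|\le\rho_S+\rho_{S'}\le2\rho_{S'}.
\end{equation}
If both anchors belong to $\KK$, then $\Delta(S,S')>6\rho_{S'}$. With \eqref{eq:delta}, this gives
\begin{equation}\label{eq:sep}
d(c_S,c_{S'})>4\max\{\rho_S,\rho_{S'}\},\qquad \tfrac12d(c_S,c_{S'})\le\Delta(S,S')\le\tfrac32d(c_S,c_{S'}).
\end{equation}
In particular, the anchors in $\KK$ have distinct centers.

We claim that $\sum_{S\in\KK}\rho_S\le2\,\OPT$. If $|\KK|=1$, this follows from Lemmas~\ref{lem:radius} and~\ref{lem:metric}. Otherwise, take a tour of the centers of length at most $2\,\OPT$. By \eqref{eq:sep}, the edge leaving $c_S$ is longer than $4\rho_S$, which proves the claim. Now set $e(x)=\sum_{S\in\KK}\err_S(x)$. Lemma~\ref{lem:est} gives $\sum_xe(x)\le4\kappa\ln n\cdot\OPT$.

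(a) Let $S'\in\LL$ attain $\phi(x,\LL)$. There is an $S\in\KK$ with $\rho_S\le\rho_{S'}$ and $d(c_S,c_{S'})\le8\rho_{S'}$. Indeed, if $S'\in\KK$ we take $S=S'$. Otherwise we take the anchor that caused $S'$ to be rejected, and use \eqref{eq:delta}. Thus $d(x,c_S)+\rho_S\le9\phi(x,\LL)$, and (a) follows from the upper bound in Lemma~\ref{lem:est}.

(b) The first inequality holds by the definition of $\phi$. The lower bound in Lemma~\ref{lem:est} gives $d(x,c_{S(x)})\le4\,\est(x,\LL)+4e(x)$, and Definition~\ref{def:est} gives $\rho_{S(x)}\le\est(x,\LL)$. Adding these proves the second inequality.

(c) The centers of $\KK$ have a spanning path of true length at most $2\,\OPT$. By \eqref{eq:sep}, the tree computed by the algorithm has $\Delta$-weight at most $3\,\OPT$, and so true weight at most $6\,\OPT$ on the centers. Its preorder tour has true length at most $12\,\OPT$. For consecutive points $x,y$ of the output,
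\[
d(x,y)\le d(x,c_{S(x)})+d(c_{S(x)},c_{S(y)})+d(c_{S(y)},y).
\]
The middle terms sum to at most $12\,\OPT$, since skipping anchors with no assigned points cannot lengthen the preorder tour. By (a) and (b), $d(x,c_{S(x)})\le90\phi(x,\LL)+9e(x)$. Each such term occurs twice, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
Run Algorithm~\ref{alg:tour} on the list $\LL$ of all anchors. This takes time $n^{O(m)}=n^{O(\log n)}$. Assume $\E$, which depends only on $F$ and $d$ and has probability at least $1-1/n^2$. For each $x$, the list contains an anchor $S\subseteq B(x,r_m(x))$. By Lemma~\ref{lem:radius}, $\rho_S\le4r_m(x)$ and $d(x,c_S)\le r_m(x)$. Lemma~\ref{lem:metric} then gives
\[
\sum_x\phi(x,\LL)\le5\sum_xr_m(x)\le10m\cdot\OPT.
\]
By Lemma~\ref{lem:tour}(c), the tour has length at most $(1800m+12+72\kappa\ln n)\cdot\OPT=O(\eta^{-4}\log n)\cdot\OPT$.
\end{proof}

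\section{ANALYSIS OF THE POLYNOMIAL-TIME ALGORITHM}\label{app:poly}

\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
The matrix $H=\Xi+\delta I$ has zero diagonal and independent mean-zero entries above the diagonal. For a fixed unit vector $u$, the quantity $u^\top Hu$ is a sum of independent terms with ranges of length $2|u_xu_y|$, one for each unordered pair. The squares of these lengths sum to at most $2$. So $\Pr[|u^\top Hu|\ge t]\le2e^{-t^2}$.

Fix $1\le N\le n$ and let $L=\sqrt{nN}$. Since $\ln(ez)\le2\sqrt z$ for $z\ge1$, there are at most $(en/N)^N\le e^{2L}$ sets $R$ of size $N$. For each of them, Fact~\ref{fact:net} requires us to check at most $9^N\le e^{3L}$ vectors. Take $t=3\sqrt L$. Except with probability $2e^{-4L}\le2e^{-4\sqrt n}$, all these sets satisfy
\[
\|\Xi_R\|\le\|H_R\|+1\le6\sqrt L+1\le7\sqrt L.
\]
A union bound over $N$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
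By $\E'$, we have $\|\Xi_R\|\le\eta s/4$. The matrix $M^\tau$ is one of those considered by the algorithm: it equals $M^{\tau'}$, where $\tau'$ is the largest value of $W$ on $R\times R$ that is at most $\tau$. This value exists because $W(x,x)=0$.

We first bound the optimum of \eqref{eq:sdp} from below. Let $K$ be one of the given sets. The number of ordered pairs $(x,y)\in K\times K$ with $\{x,y\}\in F$ is
\[
\delta s^2+\mathbf 1_K^\top\Xi_R\mathbf 1_K\le(\delta+\eta)s^2.
\]
In the general model, at least $(1-\delta-\eta)s^2=(\theta+3\eta)s^2$ pairs of $K\times K$ therefore have $W\le\tau$. In the decrease-only model, all $s^2=(\theta+4\eta)s^2$ pairs do. In both cases $\mathbf 1_K^\top M^\tau\mathbf 1_K\ge3\eta s^2$. The matrix $\sum_K\mathbf 1_K\mathbf 1_K^\top$ is feasible and has value at least $3\eta Ns/4$. Hence the computed solution satisfies $\langle M^\tau,Y\rangle\ge\eta Ns/2$.

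Next, let $\Gamma_{xy}=\mathbf 1[d(x,y)\le\tau]$. If $W(x,y)\le\tau$, then $d(x,y)\le\tau$ or $\{x,y\}\in F$. As $\theta\ge\delta$, it follows that $M^\tau\le\Gamma+\Xi_R$ entrywise. The matrix $Y$ is entrywise nonnegative and positive semidefinite, and its trace is at most $N$. Therefore
\[
\langle\Gamma,Y\rangle\ge\langle M^\tau,Y\rangle-\|\Xi_R\|\,\mathrm{tr}(Y)\ge\eta Ns/4.
\]
Call $x\in R$ \emph{useful} if $\sum_{y\in R\cap B(x,\tau)}Y_{xy}\ge\eta s/8$. The rows of the other points contribute at most $\eta Ns/8$ to $\langle\Gamma,Y\rangle$, and every row contributes at most $s$. So at least $\eta N/8$ points are useful.

For a useful $x$, the sample $T$ satisfies $\EE|T|\le16m/\eta$ and $\EE|T\cap B(x,\tau)|\ge2m$. By Fact~\ref{fact:conc}, except with probability $2e^{-m/4}\le n^{-6}$, we have $|T|\le32m/\eta$ and $|T\cap B(x,\tau)|\ge m$. In that case the algorithm outputs an anchor inside $B(x,\tau)$. A union bound over $x$ completes the proof.
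\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Each round of Algorithm~\ref{alg:poly} multiplies $|R|$ by at most $1-\eta/8$ and leaves $R$ nonempty. So there are $O(\log n)$ rounds, and the running time is polynomial. Assume $\E$ and $\E'$.

Consider a round with $N=|R|$ and $s=s(N)\le N$. Take a tour of $R$ of length at most $2\,\OPT$, and choose $\lfloor N/s\rfloor\ge N/(2s)$ disjoint blocks of $s$ consecutive points. The diameters of the blocks sum to at most $2\,\OPT$. So at least half of the blocks have diameter at most
\[
\tau=8s\cdot\OPT/N,
\]
and Lemma~\ref{lem:sample} applies. We assume that its conclusion holds in every round. Each round uses fresh random bits, so the total failure probability is at most $n^{-2}+n^{-4}+n\cdot n^{-5}\le2n^{-2}$.

Let $\LL$ be the list after this round's anchors are added, and let $e$ be as in Lemma~\ref{lem:tour}. By Lemma~\ref{lem:radius}, an anchor $S\subseteq B(x,\tau)$ has $d(x,c_S)+\rho_S\le5\tau$. So there is a set $P'\subseteq R$ of $\lceil\eta N/8\rceil$ points with $\phi(x,\LL)\le5\tau$. The removed set $P$ has the same size and the smallest estimates. By Lemma~\ref{lem:tour}(a),
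\[
\sum_{x\in P}\est(x,\LL)\le\sum_{x\in P'}\est(x,\LL)\le90\tau N+\sum_{x\in X}e(x).
\]
Lemma~\ref{lem:tour}(b) now gives
\[
\sum_{x\in P}\phi(x,\LL)\le450\tau N+9\sum_{x\in X}e(x)\le(3600s+36\kappa\ln n)\cdot\OPT.
\]
Adding anchors cannot increase $\phi$, so this bound also holds for the final list.

In round $j=0,1,\dots$, we have $s\le1+28\eta^{-1}(1-\eta/8)^{j/4}\sqrt n$. Summing over the rounds, the removed points contribute $O(\sqrt n+\log^2n)\cdot\OPT$ to $\sum_x\phi(x,\LL)$. Fewer than $s(n)=O(\sqrt n)$ points are never removed. Each of them has $\phi(x,\LL)\le3\,\OPT$, by Lemmas~\ref{lem:radius} and~\ref{lem:metric}. Hence $\sum_x\phi(x,\LL)=O(\sqrt n)\cdot\OPT$, and Lemma~\ref{lem:tour}(c) proves the theorem.
\end{proof}

\section{LOWER BOUNDS IN THE WEAK-ORACLE MODEL}\label{sec:lower}

In the planted coloring model $\mathrm{MC}(n,q)$, each of $n$ vertices receives an independent uniform label from $\{1,\dots,q\}$. Vertices with the same label form a \emph{class} and are all adjacent. Every other pair is an edge independently with probability $1/2$.

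\begin{conj}[Planted coloring]\label{conj:color}
Let $0<\gamma<1/2$ be a constant and $q=\lceil n^{1/2+\gamma}\rceil$. No randomized polynomial-time algorithm recovers all the classes of $\mathrm{MC}(n,q)$ exactly with probability $1-o(1)$.
\end{conj}

This is the recovery threshold predicted by \citet{KVWX}. They show that recovery would distinguish $\mathrm{MC}(n,q)$ from $\mathrm{MC}(n,q+1)$, and that polynomials of degree $o((\log n/\log\log n)^2)$ cannot separate these two distributions for such $q$.

\begin{conj}[Planted clique]\label{conj:clique}
Let $0<\gamma<1/2$ be a constant. No randomized polynomial-time algorithm distinguishes, with error probability $o(1)$, between $G(N,1/2)$ and $G(N,1/2)$ with a clique added on $\lfloor N^{1/2-\gamma}\rfloor$ uniformly random vertices.
\end{conj}

\paragraph{From graphs to weak-oracles} Both reductions use the following construction. Fix a partition of $n$ vertices into at most $h$ classes. Let $G$ be a random graph in which the classes are cliques and the other pairs are independent edges with probability $1/2$. For distinct $x,y$, let $d(x,y)=1/n$ if they are in the same class, and $d(x,y)=1$ otherwise. This is a metric with $\OPT\le h$.

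Delete each edge of $G$ independently with probability $1/3$. Set $W=1/n$ on the surviving edges and $W=1$ on all other pairs of distinct vertices. Every pair now receives the wrong value independently with probability exactly $1/3$. So $W$ is a valid oracle in the general model for every $\delta\ge1/3$. If we skip the deletions, we obtain a valid decrease-only oracle for every $\delta\ge1/2$. Both oracles can be computed from $G$ without knowing the partition.

Run an $\alpha$-approximation algorithm on the appropriate oracle, and list the vertices of its tree in preorder. A \emph{run} is a maximal block of consecutive vertices from one class. Each change of class costs $1$, so
\begin{equation}\label{eq:runs}
\EE[\text{number of runs}]\le2\alpha h+1.
\end{equation}
Below, we write $b=\lceil3\log_2n\rceil$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Suppose that $\alpha=n^{1/2-\eps}$ is achievable in polynomial time. Let $G\sim\mathrm{MC}(n,q)$ with $q=\lceil n^{1/2+\eps/10}\rceil$, and let $k=n/q$. We show how to recover all the classes. In this proof, $m$, $s(\cdot)$, $\E'$ and Algorithm~\ref{alg:sample} refer to the general-model oracle with $\delta=1/3$ constructed above. Note that $m\ge b$.

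With probability $1-o(1)$, the event $\E'$ and the following properties hold.
\begin{enumerate}
\item[(i)] Every class has between $0.9k$ and $1.1k$ vertices.
\item[(ii)] For every class $K$, each vertex outside $K$ has at most $0.6|K|$ neighbors in $K$.
\item[(iii)] No two sets of $b$ vertices with no label in common are completely joined in $G$.
\end{enumerate}
Properties (i) and (ii) follow from Chernoff bounds, since $k=n^{\Omega(1)}$. Property (iii) fails with probability at most $n^{2b}2^{-b^2}=o(1)$.

\emph{Recognizing a class.} We claim that the classes are exactly the maximal cliques of $G$ of size at least $0.9k$. Every class is such a clique, by (i) and (ii). Conversely, let $C$ be such a clique, and note that $|C|\ge3b$. Some class $K$ contains at least $b$ vertices of $C$. Otherwise, collecting the vertices of $C$ class by class until we have at least $b$ would split $C$ into two parts that violate (iii). By (iii) again, $|C\setminus K|<b$. Hence $|C\cap K|>0.9k-b>0.6|K|$, and (ii) gives $C\subseteq K$. By maximality, $C=K$.

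\emph{Expanding an anchor.} Given an anchor $S$, let $Q$ be the set of vertices $x$ that are adjacent in $G$ to all of $S\setminus\{x\}$. Keep the vertices of $Q$ that have at least $3|Q|/4$ neighbors in $Q$. Accept the resulting set if it is a maximal clique of size at least $0.9k$. By the claim, only classes are accepted. If $S$ is contained in a class $K$, then $K\subseteq Q$ and $|Q\setminus K|<b$ by (iii). Vertices of $K$ have at least $|K|-1$ neighbors in $Q$, and the other vertices have at most $0.6|K|+b$. So the procedure accepts exactly $K$.

\emph{Finding most classes.} Expand every block of $m$ consecutive vertices in the preorder list. Let $R$ be the set of vertices whose class has not been found. Every vertex of $R$ lies in a run of length less than $m$. By \eqref{eq:runs}, the expected number of vertices in such runs is at most $m(2\alpha q+1)=O(n^{1-0.9\eps}\log n)$. By Markov's inequality, $|R|\le n^{1-\eps/2}$ with probability $1-o(1)$.

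\emph{Finding the remaining classes.} The set $R$ is a union of classes. As long as it is nonempty,
\[
s=s(|R|)=O(n^{1/2-\eps/8})\le0.9k.
\]
Each class $K\subseteq R$ therefore contains at least $|K|/(2s)$ disjoint sets of size $s$ and diameter $1/n$. The event $\E'$ covers all subsets of the vertices, so Lemma~\ref{lem:sample} applies even though $R$ depends on $G$. With probability at least $1-n^{-5}$, Algorithm~\ref{alg:sample} outputs an anchor contained in a class of $R$. We expand all its anchors, remove the classes found from $R$, and repeat, at most $q$ times. This recovers every class in polynomial time with probability $1-o(1)$, contradicting Conjecture~\ref{conj:color}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Suppose that $\alpha=n^{1/3-\eps}$ is achievable in polynomial time. Let $G_0$ be an instance of planted clique with $N$ vertices and clique size $k=\lfloor N^{1/2-\eps}\rfloor$. Add $N-1$ disjoint $k$-cliques on new vertices. Make every remaining pair that involves a new vertex an edge independently with probability $1/2$, and permute the vertex names uniformly at random. The resulting graph $G$ has $n=N+(N-1)k\le N^{3/2}$ vertices. Compute the preorder list as above. Answer ``planted'' if and only if some $b$ consecutive vertices of the list belong to $G_0$ and form a clique there.

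If $G_0\sim G(N,1/2)$, then it has no $b$-clique with probability $1-o(1)$, and the answer is correct. If $G_0$ has a planted clique, then $G$ has $N$ classes of size $k$ and $N-k$ singleton classes. By \eqref{eq:runs} with $h=2N$, the expected number of runs is $O(N^{3/2-3\eps/2})$. A class of size $k$ with no run of length at least $b$ has more than $k/b$ runs. So the expected number of such classes is $O(bN^{1-\eps/2})=o(N)$.

Conditioned on $G$ and its partition, the clique planted in $G_0$ is uniformly distributed among the $N$ classes of size $k$. The list depends only on $G$ and on independent random bits. Hence this clique has a run of length at least $b$ with probability $1-o(1)$, and we answer ``planted''. This contradicts Conjecture~\ref{conj:clique}.
\end{proof}

\begin{remark}
The last reduction takes polynomial time and has $n\le N^{3/2}$. If the planted clique problem in Conjecture~\ref{conj:clique} has no $N^{o(\log N)}$-time algorithm, then there is no $n^{o(\log n)}$-time $n^{1/3-\eps}$-approximation either. Under this stronger assumption, and for $\delta$ as in Theorem~\ref{thm:lower}, the running time in Theorem~\ref{thm:quasi} is also optimal up to the constant in the exponent.
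\end{remark}

\end{document}
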